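\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[Increasing digits with arbitrary growth]{Increasing digit subsystems with an arbitrary growth function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, Secondary 11K50}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\dimh}{\dim_{H}}
\newcommand{\HH}{\mathcal H}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Take an infinite iterated function system on $[0,1]$ whose $j$th map contracts by $j^{-d+o(1)}$, and let $X_\Phi$ be the set of points whose digits satisfy $a_{n+1}>\Phi(a_n)$. Jordan and Rams proved that $X_\Phi$ has Hausdorff dimension $1/d$ when $\Phi$ grows at most linearly. We find the necessary and sufficient condition on $\Phi$ for this conclusion to hold in every such system. For an arbitrary $\Phi(n)\geq n$ we show that the possible dimensions fill an interval $[s_d(\Phi),1/d]$, and we identify its left endpoint. For monotone $\Phi$, the number $s_2(\Phi)$ is the dimension in the case of continued fractions. We also characterise the systems in which the dimension never drops, and give a formula valid for every system and every $\Phi$.
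\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the points of the attractor of an infinite iterated function system whose digits increase at a prescribed rate. Let $d>1$ and let $f_j:[0,1]\to[0,1]$, $j\in\N$, be $C^1$ maps. Write $I_j=f_j([0,1])$, $\xi_j=\min|f_j'|$ and $\lambda_j=\max|f_j'|$. Following Jordan and Rams \cite{JR}, we say that the system is \emph{$d$-decaying} if
\begin{enumerate}
\item for some $k\in\N$ and $\rho<1$, every composition of $k$ of the maps has derivative at most $\rho$ in modulus;
\item the intervals $I_j$ have disjoint interiors;
\item for each $\epsilon>0$ there is $C>0$ with $C^{-1}j^{-d-\epsilon}\leq\xi_j\leq\lambda_j\leq Cj^{-d+\epsilon}$ for all $j$.
\end{enumerate}
It is \emph{Gauss like} if in addition $I_1,I_2,\ldots$ tile $(0,1]$ from right to left. The point with digits $\underline a\in\N^\N$ is $\Pi(\underline a)=\lim_n f_{a_1}\circ\cdots\circ f_{a_n}(1)$.

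Throughout, $\Phi:\N\to\N$ is a function with $\Phi(n)\geq n$. It is not assumed to be monotone unless we say so. A finite or infinite sequence is \emph{admissible} if $a_{n+1}>\Phi(a_n)$ for all consecutive terms, and
\[
X_\Phi=\Pi\{\underline a\in\N^\N:\underline a\text{ is admissible}\}.
\]
A real valued $\Phi$ can be replaced by its integer part without changing this set.

In \cite{JR} the packing dimension of $X_\Phi$ is found for every $\Phi$, and the Hausdorff dimension is found in three situations. The main theorem there gives $\dimh X_\Phi=1/d$ in every $d$-decaying system if $\Phi(n)\leq\beta n$. If $\Phi(n)=n^\alpha$ with $\alpha>1$ and the system is Gauss like, the dimension is $1/(1+\alpha(d-1))$. Lastly, for each strictly increasing $\Phi$ there is a system, depending on $\Phi$, in which it is $1/d$.

Our first result determines exactly when the conclusion of the main theorem holds. For $0<\theta<1$ put $b_1=1$ and
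\begin{equation}\label{eq:b}
b_{n+1}=\min\big\{M\in\N:\#\{j>b_n:\Phi(j)\leq M\}\geq M^\theta\big\}.
\end{equation}
We call $\Phi$ \emph{slow} if, for every $\theta\in(0,1)$, all the $b_n$ are defined and
\[
\lim_{n\to\infty}\frac{\log b_{n+1}}{\log(b_1\cdots b_n)}=0.
\]
This condition does not involve $d$.

\begin{thm}\label{thm:main}
For any $d>1$ and any $\Phi$ the following are equivalent:
\begin{enumerate}
\item $\Phi$ is slow;
\item $\dimh X_\Phi=1/d$ in every $d$-decaying system;
\item $\dimh X_\Phi=1/d$ in some Gauss like $d$-decaying system.
\end{enumerate}
\end{thm}

Every $\Phi(n)=n^{1+o(1)}$ is slow, by Corollary \ref{cor} below. However, Example \ref{ex} shows that a monotone slow function can exceed every power of $n$ infinitely often, and that a monotone function with $\Phi(n)=n$ on a set of upper density one can fail to be slow.

Next we find all the values that the dimension can take. A \emph{chain} is a sequence of non-empty finite sets $D_n\subset\N$ with $\min D_{n+1}>\max\Phi(D_n)$. For a chain we always write $w_n=\#D_n$ and $v_n=\max D_n$. Define
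\begin{equation}\label{eq:sd}
s_d(\Phi)=\sup_{\text{chains}}\ \liminf_{n\to\infty}\frac{\log(w_1\cdots w_n)}{d\log(v_1\cdots v_{n+1})-\log w_{n+1}}.
\end{equation}

\begin{thm}\label{thm:range}
For any $d>1$ and any $\Phi$, the set of values of $\dimh X_\Phi$ over all $d$-decaying systems is exactly the interval $[s_d(\Phi),1/d]$. Each value is attained by a system of affine maps.
\end{thm}

For monotone $\Phi$ every Gauss like system attains the left endpoint.

\begin{thm}\label{thm:gauss}
If $\Phi$ is non-decreasing, then in every Gauss like $d$-decaying system
\[
\dimh X_\Phi=s_d(\Phi)=\sup_{\underline a}\ \liminf_{n\to\infty}\frac{\log(g_2\cdots g_n)}{d\log(a_1\cdots a_{n+1})-\log g_{n+1}},
\]
where $\underline a$ runs over the admissible sequences and $g_n=a_n-\Phi(a_{n-1})$.
\end{thm}

\begin{cor}\label{cor}
Suppose that $\log\Phi(n)/\log n\to\alpha\in[1,\infty]$. Then
\[
s_d(\Phi)=\frac1{1+\alpha(d-1)},
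\]
and this is the dimension of $X_\Phi$ in every Gauss like $d$-decaying system.
\end{cor}

Questions of this kind originate with continued fractions, which correspond to the Gauss like $2$-decaying system $f_j(x)=1/(x+j)$. Good \cite{Good} proved that the numbers with $a_n\to\infty$ form a set of dimension $1/2$, and Ramharter \cite{Ram} obtained the same value for strictly increasing digits. \L uczak \cite{Luc} treated doubly exponential growth. In this setting our results say that $\dimh X_\Phi=1/2$ if and only if $\Phi$ is slow, and that $\dimh X_\Phi=s_2(\Phi)$ for every non-decreasing $\Phi$.

After \cite{JR}, Cao, Wang and Wu \cite{CWW} studied digits which tend to infinity inside a given subset of $\N$, and extended \L uczak's theorem to more general systems. Slowly growing digits are treated in \cite{GHST}, non-decreasing digits with a given convergence exponent in \cite{SZ}, and the condition $a_{n+1}\geq a_1+\cdots+a_n$ in \cite{HSZ}. The closest results to ours concern a single product set $\Pi(D_1\times D_2\times\cdots)$. For Gauss like systems and suitable intervals of integers $D_n$, its dimension is the lower limit in \eqref{eq:sd}; see Fan, Liao, Wang and Wu \cite{FLWW} and Liao and Rams \cite[Lemma 2.3]{LR}. Rempe-Gillen and Urba\'nski \cite[Section 3]{RU} prove a lower bound of the same shape for non-autonomous conformal systems. So the inequality $\dimh X_\Phi\geq s_d(\Phi)$ is a variant of known estimates. The new ingredients are in the opposite direction: we extract a single chain from the whole of $X_\Phi$, compare it with the sequence \eqref{eq:b}, and construct extremal systems. We know of no earlier result of this kind for general $\Phi$.

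One can also fix the system and vary $\Phi$. Let $\HH^s_\infty$ denote Hausdorff content, and let $\sup\emptyset=0$.

\begin{thm}\label{thm:dual}
In any $d$-decaying system
\[
\min_\Phi\dimh X_\Phi=s_\infty:=\sup\Big\{s>0:\inf_N\HH^s_\infty\Big(\bigcup_{j>N}I_j\Big)>0\Big\}.
\]
For every $d>1$ there is an affine $d$-decaying system in which $\dimh X_\Phi=1/d$ for all $\Phi$ simultaneously.
\end{thm}

Finally, we give a formula for an individual system and an individual $\Phi$. A sequence $m=(m_j)_{j\in\N}$ of non-negative numbers is \emph{$s$-spread} if
\[
\sum_{j:\,I_j\subset J}m_j\leq|J|^s\quad\text{for every closed interval }J\subset[0,1].
\]
For $h:\N\to[0,1]$ let
\[
L_sh(i)=\sup\Big\{\sum_{j>\Phi(i)}m_j:\ m\text{ is $s$-spread and }m_j\leq j^{-ds}h(j)\text{ for all }j\Big\}.
\]
This is a transfer operator truncated by Frostman's condition. It is monotone and $L_s1\leq1$, so $L_s^n1$ decreases pointwise to a function $h_s$.

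\begin{thm}\label{thm:formula}
For every $d$-decaying system and every $\Phi$,
\[
\dimh X_\Phi=\sup\{s>0:h_s\not\equiv0\}.
\]
In particular the dimension depends on the maps only through the intervals $I_j$.
\end{thm}

This formula is in the spirit of the flow and cutset descriptions of dimension on trees due to Lyons \cite{Ly} and, for conformal systems with subexponential branching, Ono \cite{Ono}. Here the branching is infinite and covers by cylinders do not suffice, which is the reason for the truncation.

Section \ref{sec:key} contains the key lemmas and the proof of Theorem \ref{thm:formula}. Theorems \ref{thm:main} and \ref{thm:gauss} and Corollary \ref{cor} are proved in Section \ref{sec:main}, Theorem \ref{thm:dual} in Section \ref{sec:dual}, and Theorem \ref{thm:range} in Section \ref{sec:range}.

\section{Key lemmas}\label{sec:key}

Fix a $d$-decaying system and a function $\Phi$. For a word $\omega=a_1\ldots a_n$, possibly empty, let $f_\omega=f_{a_1}\circ\cdots\circ f_{a_n}$, $I_\omega=f_\omega([0,1])$, $\xi_\omega=\prod_k\xi_{a_k}$ and $\lambda_\omega=\prod_k\lambda_{a_k}$. Cylinders $I_\omega$ of the same level have disjoint interiors, and $\xi_\omega|J|\leq|f_\omega(J)|\leq\lambda_\omega|J|$ for every interval $J\subset[0,1]$. The digits of an admissible word are distinct. Hence, for positive numbers $c_j$,
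\begin{equation}\label{eq:absorb}
c_j\to0\quad\Longrightarrow\quad\sup\{c_{a_1}\cdots c_{a_n}:a_1\ldots a_n\text{ admissible}\}<\infty.
\end{equation}

We use the mass distribution principle, and Frostman's lemma in the following form \cite[Theorem 8.8]{Mat}. There is $c>0$ such that, for $0<s\leq1$, every Borel set $E\subset[0,1]$ carries a measure $\mu$ with $\mu(E)\geq c\HH^s_\infty(E)$ and $\mu(J)\leq|J|^s$ for all intervals $J$. Note also that $\HH^s_\infty(E)$ is non-increasing in $s$ when $E\subset[0,1]$.

An \emph{$s$-subsolution} is a function $h:\N\to[0,1]$ with $h\not\equiv0$ and $h\leq L_sh$. The first lemma uses a Markov measure, as does the treatment of $\Phi(n)=n^\alpha$ in \cite{JR}.

\begin{lem}\label{lem:lower}
If an $s$-subsolution exists, then $\dimh X_\Phi\geq s$.
\end{lem}

\begin{proof}
Let $h$ be an $s$-subsolution. For each $i$ with $h(i)>0$ choose an $s$-spread sequence $m^i$, supported on $\{j>\Phi(i)\}$, with $m^i_j\leq j^{-ds}h(j)$ and $\sum_jm^i_j\geq h(i)/2$. Put
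\[
P(i,j)=\frac{m^i_j}{\sum_km^i_k}\leq\frac{2m^i_j}{h(i)}\leq 2j^{-ds}\frac{h(j)}{h(i)}.
\]
In particular $P(i,j)>0$ implies $h(j)>0$. Fix $a_0$ with $h(a_0)>0$, and let $\nu$ be the probability measure on $\N^\N$ with $\nu[a_1\ldots a_n]=\prod_{k=1}^nP(a_{k-1},a_k)$. It is carried by admissible sequences, so $\mu=\nu\circ\Pi^{-1}$ is carried by $X_\Phi$.

Let $0<t<s$. If $\omega=a_1\ldots a_n$, $n\geq0$, has $\nu[\omega]>0$ and $J\subset[0,1]$ is a closed interval, then
\begin{equation}\label{eq:children}
\sum_{j:\,I_j\subset J}\nu[\omega j]\leq\frac{2^{n+1}}{h(a_0)}(a_1\cdots a_n)^{-ds}|J|^s\leq C2^{-n}|f_\omega(J)|^t.
\end{equation}
The last step is \eqref{eq:absorb} with $c_j=4j^{-ds}\xi_j^{-t}$, and $C$ does not depend on $\omega$ or $J$.

Let $U$ be a closed interval and suppose that $\Pi(\underline a)$ is in its interior. Take the least $n\geq0$ with $I_{a_1\ldots a_{n+1}}\subset U$, and put $\omega=a_1\ldots a_n$. Either $n=0$, or an endpoint of $U$ is interior to $I_\omega$. So for each $n$ at most two words $\omega$ can arise. Applying \eqref{eq:children} to these words with $J=f_\omega^{-1}(U)$ gives
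\[
\mu(\operatorname{int}U)\leq\sum_{n\geq0}2C2^{-n}|U|^t=4C|U|^t.
\]
Thus $\dimh X_\Phi\geq t$ for every $t<s$.
\end{proof}

\begin{lem}\label{lem:upper}
If $0<s<\dimh X_\Phi$, then an $s$-subsolution exists.
\end{lem}

\begin{proof}
Let $Z$ be the countable set of endpoints of cylinders. A point outside $Z$ lies in at most one cylinder of each level. It belongs to $X_\Phi$ precisely when it lies in an admissible cylinder of every level, so $X_\Phi\setminus Z$ is Borel. Take $s<t<\dimh X_\Phi$ and a non-zero measure $\mu$ carried by $X_\Phi\setminus Z$ with $\mu(J)\leq|J|^t$ for all intervals $J$.

Choose $i_0$ such that $\lambda_j^t\leq j^{-ds}$ for $j\geq i_0$. Set $h(i)=0$ for $i<i_0$, and for $i\geq i_0$ set
\[
h(i)=\max\{\mu(I_\omega)\lambda_\omega^{-t}:\omega\text{ is admissible and ends in }i\}.
\]
Then $h\leq1$. Also $h\not\equiv0$, because some admissible cylinder of level $i_0$ has positive measure. Given $i\geq i_0$, let $\omega$ attain the maximum. Put $m_j=\mu(I_{\omega j})\lambda_\omega^{-t}$ for $j>\Phi(i)$, and $m_j=0$ otherwise. Then $\sum_jm_j=h(i)$ and $m_j\leq\lambda_j^th(j)\leq j^{-ds}h(j)$ for $j>\Phi(i)$. Moreover
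\[
\sum_{j:\,I_j\subset J}m_j\leq\mu(f_\omega(J))\lambda_\omega^{-t}\leq|J|^t\leq|J|^s.
\]
Hence $h(i)\leq L_sh(i)$.
\end{proof}

This recovers the familiar bound
\begin{equation}\label{eq:1/d}
\dimh X_\Phi\leq1/d.
\end{equation}
Indeed, let $s>1/d$ and choose $N$ with $\sum_{j>N}j^{-ds}\leq1/2$. If $h\leq L_sh$, then $\sup_{i\geq N}h(i)\leq\frac12\sup_{i\geq N}h(i)$. So $h$ vanishes for $i\geq N$, and then everywhere by downward induction.

Let $\gamma_s(N)$ be the supremum of $\sum_{j>N}m_j$ over all $s$-spread sequences. It is non-increasing in $N$ and does not depend on $\Phi$.

\begin{lem}\label{lem:tail}
If $\inf_N\gamma_s(N)>0$, then $\dimh X_\Phi\geq s$ for every $\Phi$.
\end{lem}

\begin{proof}
Take $0<c<\inf_N\gamma_s(N)$ and $0<t<s$. Choose $N_0$ such that $|I_j|^s\leq cj^{-dt}$ for $j>N_0$. For any $i$ there is an $s$-spread sequence supported on $\{j>\max(N_0,\Phi(i))\}$ with sum at least $c$. It is $t$-spread, and $m_j\leq cj^{-dt}$ for all $j$. So the constant $c$ is a $t$-subsolution, and Lemma \ref{lem:lower} applies.
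\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
If $0<s<\dimh X_\Phi$, the subsolution $h$ of Lemma \ref{lem:upper} satisfies $h\leq L_s^nh\leq L_s^n1$ for all $n$. Hence $h_s\not\equiv0$.

Conversely, suppose that $h_s\not\equiv0$. We must show that $\dimh X_\Phi\geq s$, and by Lemma \ref{lem:tail} we may assume that $\gamma_s(N)\to0$. Fix $i$. As $h_s\leq L_s(L_s^n1)$, there are $s$-spread sequences $m^{(n)}$ with $m_j^{(n)}\leq j^{-ds}L_s^n1(j)$ and $\sum_{j>\Phi(i)}m_j^{(n)}\geq h_s(i)-1/n$. A subsequence converges coordinatewise to an $s$-spread sequence $m$ with $m_j\leq j^{-ds}h_s(j)$. The tails $\sum_{j>N}m_j^{(n)}\leq\gamma_s(N)$ are uniformly small, so $\sum_{j>\Phi(i)}m_j\geq h_s(i)$. Therefore $h_s$ is an $s$-subsolution, and Lemma \ref{lem:lower} applies.
\end{proof}

We turn to chains. The sets of a chain are disjoint, and $w_n\leq v_n$ and $v_n\geq n$. In particular $s_d(\Phi)\leq1/d$ and $n=o(\log(v_1\cdots v_n))$. The next lemma is the variant of the estimates in \cite{FLWW,LR,RU} mentioned in the introduction.

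\begin{lem}\label{lem:chain}
In every $d$-decaying system, $\dimh X_\Phi\geq s_d(\Phi)$.
\end{lem}

\begin{proof}
Let $0<s<t<s_d(\Phi)$, and take a chain for which the lower limit in \eqref{eq:sd} exceeds $t$. Put
\[
H_n=\frac{(v_1\cdots v_n)^{ds}}{w_1\cdots w_n},\qquad\epsilon=\frac{(d-1)(t-s)}{s}.
\]
There is $n_0$ such that, for $n\geq n_0$,
\[
H_n\leq(w_{n+1}v_{n+1}^{-d})^t\leq(w_{n+1}v_{n+1}^{-d-\epsilon})^s\leq1
\]
and $|I_j|\geq v_{n+1}^{-d-\epsilon}$ for all $j\in D_{n+1}$. Let $h=H_n$ on $D_n$ for $n\geq n_0$, and $h=0$ elsewhere.

For $i\in D_n$ with $n\geq n_0$, put $m_j=H_n/w_{n+1}$ on $D_{n+1}$ and $m_j=0$ elsewhere. Then $\sum_{j>\Phi(i)}m_j=h(i)$, and on $D_{n+1}$ we have $m_j=v_{n+1}^{-ds}H_{n+1}\leq j^{-ds}h(j)$. If $J$ contains exactly $N$ of the intervals $I_j$, $j\in D_{n+1}$, then, as $s<1$,
\[
\sum_{j:\,I_j\subset J}m_j=H_n\frac N{w_{n+1}}\leq H_n\Big(\frac N{w_{n+1}}\Big)^s\leq(Nv_{n+1}^{-d-\epsilon})^s\leq|J|^s.
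\]
So $h$ is an $s$-subsolution.
\end{proof}

The remaining upper bounds all rest on the following converse. The sets $B_k=\{j\in\N:2^k\leq j<2^{k+1}\}$, $k\geq0$, will be called \emph{blocks}.

\begin{lem}\label{lem:extract}
Let $0<s<\dimh X_\Phi$. There is a chain, with each $D_n$ contained in a block $B_{k_n}$, which has the following property. Suppose that $1\leq\ell_n\leq v_n$, and that $J_n\subset[0,1]$ is a closed interval with
\[
|J_n|\leq\ell_nv_n^{-d+o(1)},\qquad\#\{j\in D_n:I_j\subset J_n\}\geq w_nv_n^{-o(1)}
\]
as $n\to\infty$. Then
\begin{equation}\label{eq:extract}
\liminf_{n\to\infty}\frac{\log(w_1\cdots w_n)}{d\log(v_1\cdots v_{n+1})-\log\ell_{n+1}}\geq s.
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be an $s$-subsolution, and choose $j_0$ with $h(j_0)>0$. Suppose that $j_{n-1}$ has been chosen with $h(j_{n-1})>0$. Take an $s$-spread sequence $m$, supported on $\{j>\Phi(j_{n-1})\}$, with $m_j\leq j^{-ds}h(j)$ and sum at least $h(j_{n-1})/2$. Since $\sum_{k\geq0}(k+1)^{-2}<2$, there is $k=k_n$ with
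\[
\sum_{j\in B_k}m_j\geq\frac{h(j_{n-1})}{4(k+1)^2}.
\]
Since $\sum_{w\leq2^k}1/w\leq k+1$, there is $w=w_n$ such that the $w$th largest term of this sum is at least $1/((k+1)w)$ times the sum. Let $D_n$ consist of the indices of the $w_n$ largest terms. With $c_n=4(k_n+1)^3$ we have
\begin{equation}\label{eq:flat}
m_j\geq\frac{h(j_{n-1})}{c_nw_n}\quad\text{for all }j\in D_n.
\end{equation}
Now choose $j_n\in D_n$ so that $\Phi(j_n)$ is as large as possible. Then
\begin{equation}\label{eq:step}
h(j_n)\geq j_n^{ds}m_{j_n}\geq\frac{v_n^{ds}}{2^{ds}c_nw_n}\,h(j_{n-1})>0,
\end{equation}
so the construction continues. It produces a chain, because $\min D_{n+1}>\Phi(j_n)=\max\Phi(D_n)$.

Let $\ell_n$ and $J_n$ be as in the statement, and note that $2^{ds}c_n=v_n^{o(1)}$. The sequence used at step $n+1$ is $s$-spread, so \eqref{eq:flat} gives
\[
h(j_n)\leq v_{n+1}^{o(1)}|J_{n+1}|^s\leq\ell_{n+1}^sv_{n+1}^{-ds+o(1)}.
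\]
On the other hand, iterating \eqref{eq:step} gives
\[
h(j_n)\geq\frac{(v_1\cdots v_n)^{ds-o(1)}}{w_1\cdots w_n}.
\]
Hence
\[
\log(w_1\cdots w_n)\geq s\big(d\log(v_1\cdots v_{n+1})-\log\ell_{n+1}\big)-o(\log(v_1\cdots v_{n+1})).
\]
The denominator in \eqref{eq:extract} is at least $(d-1)\log(v_1\cdots v_{n+1})$, so \eqref{eq:extract} follows.
\end{proof}

In a Gauss like system the intervals $I_j$ with $\min D_n\leq j\leq v_n$ form a single interval, which we can take as $J_n$. All these $j$ exceed $v_n/2$, so \eqref{eq:extract} holds with
\begin{equation}\label{eq:hull}
\ell_n=v_n-\min D_n+1.
\end{equation}
Since $\ell_n\leq v_n$, in a Gauss like system the chain also satisfies
\begin{equation}\label{eq:gausschain}
\liminf_{n\to\infty}\frac{\log(w_1\cdots w_n)}{d\log(v_1\cdots v_n)+(d-1)\log v_{n+1}}\geq s.
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gauss}}\label{sec:main}

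\subsection*{Proof of Theorem \ref{thm:main}}
Suppose that $\Phi$ is slow, and fix $\theta\in(0,1)$. The sets $D_n=\{j>b_n:\Phi(j)\leq b_{n+1}\}$ form a chain with $v_n\leq b_{n+1}$ and $w_n\geq b_{n+1}^\theta$. Therefore
\[
s_d(\Phi)\geq\liminf_{n\to\infty}\frac{\theta\log(b_2\cdots b_{n+1})}{d\log(b_2\cdots b_{n+2})}=\frac\theta d.
\]
Letting $\theta\to1$ and using Lemma \ref{lem:chain} and \eqref{eq:1/d}, we see that (1) implies (2). There is an affine Gauss like system with $|I_j|=j^{-d}/\zeta(d)$, so (2) implies (3).

Now assume (3) and fix $\theta\in(0,1)$. Put $K=2d/(d-1)$, and let $\eta>0$ satisfy $(K+1)\eta\leq(1-\theta)/2$. Take the chain of Lemma \ref{lem:extract} for some $s$ with $(1-\eta)/d<s<1/d$. Write
\[
x_n=\log v_n,\qquad y_n=\log w_n\leq x_n,\qquad S_n=x_1+\cdots+x_n.
\]
By \eqref{eq:gausschain}, for large $n$,
\[
\sum_{i\leq n}(x_i-y_i)+\frac{(1-\eta)(d-1)}d\,x_{n+1}\leq\eta S_n.
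\]
Both terms on the left are non-negative. It follows that, for large $n$,
\begin{equation}\label{eq:small}
x_{n+1}\leq K\eta S_n\qquad\text{and}\qquad\sum_{i\leq n}(x_{i+1}-y_i)\leq(K+1)\eta S_n.
\end{equation}
Call an index $i$ \emph{good} if $w_i\geq v_{i+1}^\theta$. All the terms $x_{i+1}-y_i$ are non-negative, and $x_{i+1}-y_i\geq(1-\theta)x_i$ when $i$ is not good. By \eqref{eq:small} and the choice of $\eta$,
\begin{equation}\label{eq:good}
\sum_{i\leq n,\ i\text{ good}}x_i\geq\frac{S_n}2\quad\text{for large }n.
\end{equation}
In particular there are infinitely many good indices $i_1<i_2<\cdots$.

We compare these with the sequence \eqref{eq:b}. Suppose that $b_n$ is defined, and let $l(n)$ be the least $l$ with $\min D_{i_l}>b_n$. Put $i=i_{l(n)}$ and $M=\max\Phi(D_i)$. Then $D_i\subset\{j>b_n:\Phi(j)\leq M\}$ and $w_i\geq v_{i+1}^\theta\geq M^\theta$. Hence $b_{n+1}$ is defined and
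\begin{equation}\label{eq:greedy}
b_n<b_{n+1}\leq M<\min D_{i+1}.
\end{equation}
So all the $b_n$ are defined, $l(n)\leq l(n+1)\leq l(n)+1$, and $l(n)\to\infty$.

If $l(1)\leq k<l(n)$, there is therefore $p$ with $2\leq p\leq n$ and $l(p)=k+1$. Then $\min D_{i_k}\leq b_p$. As $D_{i_k}$ lies in one block, $v_{i_k}\leq2b_p\leq b_p^2$. Different $k$ give different $p$, so
\[
\sum_{k<l(n)}x_{i_k}\leq2\log(b_1\cdots b_n)+O(1).
\]
For large $n$ and $i=i_{l(n)}$, we obtain from \eqref{eq:greedy}, \eqref{eq:small} and \eqref{eq:good} that
\begin{align*}
\log b_{n+1}&\leq x_{i+1}\leq K\eta S_i\leq2K\eta S_{i-1}\\
&\leq4K\eta\sum_{k<l(n)}x_{i_k}\leq8K\eta\log(b_1\cdots b_n)+O(1).
\end{align*}
The sequence $(b_n)$ does not depend on $\eta$, which can be arbitrarily small. Thus $\Phi$ is slow.\qed

\begin{ex}\label{ex}
Take positive integers $N_k\leq M_k$ with $N_{k+1}\geq8M_k$. Let $\Phi(j)=M_k$ for $N_k\leq j\leq M_k$, and $\Phi(j)=j$ for all other $j$. This function is non-decreasing. We claim that it is slow if and only if $\log M_k=N_k^{o(1)}$.

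Fix $\theta$ and let $k$ be large. If $b_n\leq M_k$, then \eqref{eq:b} gives $b_{n+1}\leq2M_k$. If $M_k<b_n<N_{k+1}/2$, it gives $b_{n+1}\leq b_n+3b_n^\theta\leq2b_n$. So all the $b_n$ are defined, and at least $cN_k^{1-\theta}$ of them lie below $N_k/2$, where $c>0$ is a constant. When $N_k/2\leq b_n<N_{k+1}/2$ we thus have $n\geq cN_k^{1-\theta}$ and $b_{n+1}\leq2^{n+1}M_k$. If $\log M_k=N_k^{o(1)}$, then $\log b_{n+1}=O(n)$, while $b_1\cdots b_n\geq n!$. Hence $\Phi$ is slow.

Conversely, suppose that $\Phi$ is slow, and let $n$ be the last index with $b_n<N_k$. Then $b_{n+2}\geq M_k$. Also $n=O(N_k^{1-\theta})$, because $b_{p+1}-b_p\geq b_{p+1}^\theta$ for all $p$. So $\log M_k=o(\log(b_1\cdots b_n))=o(N_k^{1-\theta}\log N_k)$, and this holds for every $\theta<1$.
\end{ex}

\subsection*{Proof of Theorem \ref{thm:gauss}}
Lemma \ref{lem:chain} gives $\dimh X_\Phi\geq s_d(\Phi)$. For the reverse inequality let $0<s<\dimh X_\Phi$, and take the chain of Lemma \ref{lem:extract}. Since $\Phi$ is non-decreasing, the sets $[\min D_n,v_n]\cap\N$ also form a chain. Their maxima are $v_n$, and their cardinalities are the numbers $\ell_n\geq w_n$ of \eqref{eq:hull}. So \eqref{eq:extract} gives $s_d(\Phi)\geq s$.

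It remains to compare the two suprema. An admissible sequence $\underline a$ gives the chain $D_1=\{a_1\}$, $D_n=(\Phi(a_{n-1}),a_n]\cap\N$, for which $v_n=a_n$ and $w_n=g_n$ when $n\geq2$. Conversely, any chain gives the admissible sequence $a_n=v_n$, for which $g_n\geq w_n$. The quotient in \eqref{eq:sd} increases with each $w_k$, and $w_1$ does not affect its lower limit. So the suprema agree.\qed

\subsection*{Proof of Corollary \ref{cor}}
Suppose that $\alpha<\beta<\infty$. Take a large integer $u_1$ and put $u_{n+1}=\lceil(2u_n)^\beta\rceil$. The sets $D_n=(u_n,2u_n]\cap\N$ form a chain. Summing the relations $\log u_{i+1}-\log u_i=(\beta-1)\log u_i+O(1)$ shows that $\log u_{n+1}/\log(u_1\cdots u_n)\to\beta-1$. Hence
\[
s_d(\Phi)\geq\frac1{d+(d-1)(\beta-1)}=\frac1{1+\beta(d-1)}.
\]
Letting $\beta\to\alpha$ gives the lower bound, which is trivial when $\alpha=\infty$.

By Lemma \ref{lem:chain} it now suffices to bound $\dimh X_\Phi$ from above in a Gauss like system. For $\alpha=1$ use \eqref{eq:1/d}. Otherwise let $1<\beta<\alpha$. Every chain satisfies $v_{n+1}\geq v_n^\beta$ for large $n$, and so $\log v_{n+1}\geq(\beta-1)\log(v_1\cdots v_n)-O(1)$. By \eqref{eq:gausschain}, each positive $s<\dimh X_\Phi$ is at most $1/(1+\beta(d-1))$. Let $\beta\to\alpha$.\qed

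\section{Proof of Theorem \ref{thm:dual}}\label{sec:dual}

Let $0<s<s_\infty$. By Frostman's lemma there is $c>0$ such that each set $\bigcup_{j>N}I_j$ carries a measure $\mu_N$ of mass at least $c$ with $\mu_N(J)\leq|J|^s$ for all intervals $J$. This measure has no atoms, so the sequence $m_j=\mu_N(I_j)$ is $s$-spread. Thus $\gamma_s(N)\geq c$ for all $N$, and Lemma \ref{lem:tail} shows that $\dimh X_\Phi\geq s_\infty$ for every $\Phi$.

To see that equality can hold, choose $\Phi(i)\geq i$ so large that
\[
\HH_\infty^{s_\infty+1/i}\Big(\bigcup_{j>\Phi(i)}I_j\Big)\leq4^{-i}.
\]
For every $n$, the set $X_\Phi$ is covered by the sets $f_\omega(\bigcup_{j>\Phi(i)}I_j)$, where $i\geq n$ and $\omega$ is an admissible word ending in $i$. There are at most $2^i$ such words for each $i$, and $\lambda_\omega\leq C$ by \eqref{eq:absorb}. If $s>s_\infty$ and $n$ is large, we obtain $\HH^s_\infty(X_\Phi)\leq C^s\sum_{i\geq n}2^{-i}$. Hence $\dimh X_\Phi\leq s_\infty$, which proves the first assertion.

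For the second assertion we spread blocks of digits apart. This idea is taken from the last theorem of \cite{JR}; using the gaps of a Cantor set makes the construction independent of $\Phi$. Start from $[1/2,1]$, and repeatedly replace each interval by its two end subintervals of relative length $2^{-d}$. Generation $n\geq0$ consists of $2^n$ intervals, each with a middle gap of length $\kappa2^{-dn}$, where $\kappa=(1-2^{1-d})/2$. Label the closures of these $2^n$ gaps as $G_j$, $j\in B_n$. The intervals $G_j$, $j\in\N$, have disjoint interiors, and $|G_j|$ is comparable to $j^{-d}$.

Given $0<t\leq1/d$, let $p=\lfloor dtn\rfloor\leq n$. Choose a set $A_n(t)\subset B_n$ of $2^p$ digits such that each interval of generation $p$ contains exactly one $G_j$ with $j\in A_n(t)$.

\begin{lem}\label{lem:cantor}
Suppose that a $d$-decaying system has $I_j=G_j$ for all $j\in A_n(t)$, for infinitely many $n$. Then $\dimh X_\Phi\geq t$ for every $\Phi$.
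\end{lem}

\begin{proof}
Fix one of these $n$, and suppose that $J$ contains exactly $N\geq1$ of the intervals $G_j$, $j\in A_n(t)$. If $N=1$, then $|J|^t\geq\kappa2^{-dtn}\geq\kappa2^{-p-1}$. If $N\geq2$, consider the smallest interval of the construction containing all $N$ of them, and let $q<p$ be its generation. Then $N\leq2^{p-q}$, and $J$ contains the middle gap of that interval. So $|J|^t\geq\kappa2^{-dtq}\geq\kappa2^{-q}\geq\kappa N2^{-p}$.

Thus the sequence equal to $\kappa2^{-p-1}$ on $A_n(t)$, and to zero elsewhere, is $t$-spread. Its sum is $\kappa/2$. As $n$ can be arbitrarily large, Lemma \ref{lem:tail} applies.
\end{proof}

By Lemma \ref{lem:cantor} with $t=1/d$ and by \eqref{eq:1/d}, the affine system with $I_j=G_j$ for all $j$ has $\dimh X_\Phi=1/d$ for every $\Phi$.\qed

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}

By Lemma \ref{lem:chain} and \eqref{eq:1/d}, the dimension always lies in $[s_d(\Phi),1/d]$. We first construct a system attaining $s_d(\Phi)$, and then modify it to obtain the other values.

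\subsection*{The left endpoint}
We need to order each block so that all the sets
\[
Q_k(u,M)=\{j\in B_k:j>u,\ \Phi(j)\leq M\},\qquad u,M\in\N,
\]
are nearly contiguous. For monotone $\Phi$ the usual order does this. For general $\Phi$ we borrow ideas from interval trees \cite[Chapter 10]{BCKO} and shallow cuttings \cite{Mato} in computational geometry. A \emph{run} is a set of consecutive elements in a given ordering.

\begin{lem}\label{lem:order}
Let $k\geq1$ and $q=\lceil\sqrt k\,\rceil$. There is an ordering of $B_k$ in which each non-empty set $Q=Q_k(u,M)$ is covered by at most $(k+1)^{q+1}$ runs, each with at most $2^q\#Q$ elements.
\end{lem}

\begin{proof}
Rank the elements of $B_k$ by increasing value of $\Phi$, breaking ties in a fixed way. For $r\in\N$ and $1\leq u<2^{k+1}$, let $T_r(u)$ consist of the first $r$ elements of $\{j\in B_k:j>u\}$ in this ranking, or of all of them if there are fewer than $r$. Then
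\begin{equation}\label{eq:QT}
\#Q_k(u,M)\leq r\quad\Longrightarrow\quad Q_k(u,M)\subset T_r(u).
\end{equation}

Fix $r$. We claim that $B_k$ has a partition $\mathcal P_r$, into cells of at most $r$ elements, such that each $T_r(u)$ meets at most $k+1$ cells. If $j\in T_r(u)$ and $u\leq u'<j$, then $j\in T_r(u')$. So $R_j=\{u:j\in T_r(u)\}$ is an interval of integers. If it is empty, make $\{j\}$ a cell. Otherwise let $z(j)$ be an element of $R_j$ divisible by the highest power of $2$, and take the level sets of $z$ as the remaining cells. The cell on which $z=u$ is contained in $T_r(u)$, so it has at most $r$ elements.

Now let $j\in T_r(u)$, and write $z(j)$ as an odd multiple of $2^l$, where $0\leq l\leq k$. Then $|z(j)-u|<2^l$, since otherwise $R_j$ would contain one of the numbers $z(j)\pm2^l$, which are divisible by $2^{l+1}$. Given $u$ and $l$, at most one odd multiple of $2^l$ satisfies this inequality. So $z$ takes at most $k+1$ values on $T_r(u)$, which proves the claim.

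Put $r_\tau=2^{q(q-\tau)}$ for $0\leq\tau\leq q$, so that $r_0\geq\#B_k$ and $r_q=1$. The partitions $\mathcal P_{r_0}\vee\cdots\vee\mathcal P_{r_\tau}$ are nested, so we can order $B_k$ in such a way that all their cells are runs. Given $Q$, let $\tau$ be the largest index with $r_\tau\geq\#Q$. By \eqref{eq:QT}, the set $Q$ meets at most $k+1$ cells of each of $\mathcal P_{r_0},\ldots,\mathcal P_{r_\tau}$. It therefore meets at most $(k+1)^{q+1}$ cells of their join, and each of these has at most $r_\tau\leq2^q\#Q$ elements.
\end{proof}

Tile $(0,1/2]$ from right to left by closed intervals $I_j^0$ of length $j^{-d}/(2\zeta(d))$. Take the blocks $B_0,B_1,\ldots$ in turn, and use the ordering of Lemma \ref{lem:order} inside each block. The increasing affine maps of $[0,1]$ onto these intervals form a $d$-decaying system. We claim that in this system
\begin{equation}\label{eq:left}
\dimh X_\Phi=s_d(\Phi).
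\end{equation}

Let $0<s<\dimh X_\Phi$, take the chain of Lemma \ref{lem:extract}, and put
\[
D_n'=\{j\in B_{k_n}:j\geq\min D_n,\ \Phi(j)\leq\max\Phi(D_n)\}\supset D_n.
\]
These sets form a chain, whose cardinalities and maxima satisfy $w_n\leq w_n'\leq v_n\leq v_n'<2v_n$. For $n\geq2$, Lemma \ref{lem:order} applies to $D_n'$. Both $(k+1)^{q+1}$ and $2^q$ are $2^{o(k)}$. So some run of at most $w_n'v_n^{o(1)}$ digits contains at least $w_nv_n^{-o(1)}$ elements of $D_n$. The intervals $I_j^0$ of this run form an interval $J_n$ of length at most $w_n'v_n^{-d+o(1)}$. Hence \eqref{eq:extract} holds with $\ell_n=w_n'$.

Replacing $w_i$ by $w_i'$ does not decrease the numerator in \eqref{eq:extract}. Replacing $v_i$ by $v_i'$ changes the denominator by $O(n)$, which does not affect the lower limit. Thus the chain $(D_n')$ shows that $s_d(\Phi)\geq s$. Together with Lemma \ref{lem:chain}, this proves \eqref{eq:left}.

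\subsection*{The other values}
Fix $t$ with $s_d(\Phi)<t\leq1/d$, and write $A_n=A_n(t)$. For $A\subset\N$, let $\mathcal F(A)$ be the system of increasing affine maps with $I_j=G_j$ for $j\in A$ and $I_j=I_j^0$ for $j\notin A$. It is $d$-decaying, and all its ratios are at most $1/2$. Denote its set $X_\Phi$ by $X(A)$. We will choose integers $1=n_1<n_2<\cdots$ and put
\[
A^k=A_{n_1}\cup\cdots\cup A_{n_k},\qquad A=\bigcup_kA^k.
\]
Whatever the choice, $\dimh X(A)\geq t$ by Lemma \ref{lem:cantor}.

Suppose that $n_1,\ldots,n_k$ have been chosen, and consider the system $\mathcal F(A^k)$. An admissible sequence eventually leaves the finite set $A^k$. So $X(A^k)$ is contained in countably many affine images of $X(\emptyset)$, and it has dimension less than $t$ by \eqref{eq:left}.

The closure of $X(A^k)$ has the same dimension. Indeed, from any sequence of admissible sequences we can extract a subsequence along which each coordinate either is eventually constant or tends to infinity. The intervals $I_j$ converge to $\{0\}$. So every limit point of $X(A^k)$ either belongs to $X(A^k)$ or is one of the countably many points $f_\omega(0)$.

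Put $t_k=t+1/k$. By the above, there is an open set $V_k$ containing the closure of $X(A^k)$ with $\HH^{t_k}_\infty(V_k)<1/k$. By compactness, $V_k$ contains the $\delta_k$-neighbourhood of $X(A^k)$ for some $\delta_k>0$. Let $W_k$ be the finite set of words $\omega$ with $|I_\omega|\geq\delta_k$ in the system $\mathcal F(A^k)$. Since $\sum_{j\in A_n}|G_j|^{t_k}\leq2^{-dn/k}$, we can choose $n_{k+1}>n_k$ so large that
\begin{equation}\label{eq:sparse}
\#W_k\sum_{n\geq n_{k+1}}\sum_{j\in A_n}|G_j|^{t_k}<\frac1k.
\end{equation}
This completes the construction of $A$.

Fix $k$, and let $x\in X(A)$ have the admissible digit sequence $\underline a$. If no digit belongs to $A\setminus A^k$, then $x\in X(A^k)\subset V_k$. Otherwise let $j$ be the first such digit, and let $\omega$ be the word preceding it. The map $f_\omega$ is the same in $\mathcal F(A)$ and in $\mathcal F(A^k)$, and $x\in f_\omega(G_j)\subset I_\omega$. As $\omega$ is admissible, $I_\omega$ meets $X(A^k)$. So $x\in V_k$ unless $\omega\in W_k$. We conclude that
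\[
X(A)\subset V_k\cup\bigcup_{\omega\in W_k}\ \bigcup_{j\in A\setminus A^k}f_\omega(G_j),
\]
and \eqref{eq:sparse} gives $\HH^{t_k}_\infty(X(A))<2/k$. Since $t_k\to t$, it follows that $\HH^s_\infty(X(A))=0$ for every $s>t$. Therefore $\dimh X(A)=t$.\qed

\end{document}
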